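# Spin asymmetry of the tunneling oscillations in metal–insulator–Kane semiconductor structures at an arbitrary direction of the magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling conductivity of a metal–insulator–semiconductor structure with a Kane spectrum is calculated for a magnetic field at an arbitrary angle $\Theta$ to the normal. A sum rule valid at any field and angle is derived, and the flat-band problem in an in-plane field is solved for all momenta along the field. For high Landau levels the oscillations come from a single orbit, which grazes the boundary. The amplitudes of the *a* and *b* spin sublevels are then proportional to $1\mp\eta\sin\Theta$. For a thin surface potential of any shape, $\eta$ is given by two solutions of a one-dimensional zero-field equation. A formula for the fundamental harmonic that holds up to the threshold for binding two-dimensional states is also obtained. Near this threshold a tilted field produces a ladder of surface levels below each *b* sublevel.

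## I. Introduction

Tunneling in a quantizing magnetic field probes both the bulk spectrum of a semiconductor and the way its electrons are reflected at the insulator. In narrow-gap materials this reflection depends strongly on spin. Minkov, Rut, and Germanenko [1] found in HgCdTe–oxide–Al structures that the maxima of the *a* and *b* spin sublevels are of similar height at $\mathbf B\parallel\mathbf n$, where $\mathbf n$ is the normal. At $\mathbf B\perp\mathbf n$ the heights may differ greatly, and their ratio changes from one structure to another.

They traced this to the surface potential by a numerical calculation for $\mathbf B\perp\mathbf n$ and a rectangular well or barrier. The levels were computed at zero momentum along the field, $k_B=0$, and were assumed to behave in the same way at other $k_B$. They also observed a fine structure of the *b* maxima in tilted fields and noted that no theory existed for this geometry. We know of no later one.

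Related problems have been studied. Spin-dependent boundary conditions for the envelope function go back to Ref. [2], and two-dimensional (2D) states in these junctions were treated in Ref. [3]. The pressure of a magnetized electron gas on a wall was analyzed in Ref. [4]. For spinless particles, a mixed boundary condition produces minima of the edge branches [5], and a Neumann boundary binds states in a tilted field [6]. None of these works gives the tunneling oscillations in a tilted field.

In this paper we obtain these oscillations for every field direction. The ratio of the amplitudes turns out to be

$$
\frac{W_b}{W_a}=\frac{1+\eta\sin\Theta}{1-\eta\sin\Theta},\qquad 
\eta=\frac{A_+^2-A_-^2}{A_+^2+A_-^2},\tag{1}
$$

where $A_\pm$ are the slopes, outside the surface layer, of the two zero-field solutions that move parallel to the boundary.

Section II sets up the model and gives the results that are exact within it. Section III treats the tilted field by matched asymptotic expansions for high Landau levels. There we use Fock's boundary layer [7] and a transfer operator in the spirit of Ref. [8]; grazing orbits in billiards were treated with related tools in Ref. [9]. As usual for semiclassical formulas, the accuracy is estimated from the omitted terms, and no rigorous remainder bound is claimed. Section IV compares the results with Ref. [1].

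## II. Tunneling conductivity and the sum rule

We use the six-band model of Ref. [1]. The semiconductor occupies $x>0$, with band edges $E_v=\varphi(x)$ and $E_c=E_g+\varphi(x)$. The surface potential $\varphi$ vanishes for $x>d$. In the insulator $E_v=-D_v$ and $E_c=E_g+D_c$. The energy $E=E_F+eV$ exceeds both $E_g$ and $\varphi(x)$.

Let $\mathbf B=B(\cos\Theta,0,\sin\Theta)$, and let $L$ be the magnetic length. We write $\beta=L^{-2}$, $\beta_x=\beta\cos\Theta$ and $\beta_z=\beta\sin\Theta$. The kinetic wave vector has the components

$$
p_x=-i\partial_x,\qquad p_y=K_y+\beta_zx-\beta_xz,\qquad p_z=-i\partial_z ,
$$

where $K_y$ is conserved. The conduction spinor $\psi$ and the valence components $\psi_v$ obey

$$
(E-E_c)\psi=P\,\mathbf T\!\cdot\!\mathbf p\,\psi_v,\qquad (E-E_v)\psi_v=P\,\mathbf T^\dagger\!\cdot\!\mathbf p\,\psi ,\tag{2}
$$

with $T_iT_j^\dagger=\frac23(\delta_{ij}-\frac i2\epsilon_{ijl}\sigma_l)$. Eliminating $\psi_v$ gives

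$$
-(\gamma\psi')'+\gamma\left(p_\parallel^2-\tfrac12\beta\sigma_B\right)\psi-\tfrac12\gamma'R\psi=\frac{3(E-E_c)}{2P^2}\psi .\tag{3}
$$

Here $\gamma=1/(E-E_v)$, $p_\parallel^2=p_y^2+p_z^2$, $R=\sigma_zp_y-\sigma_yp_z$, and $\sigma_B$ is the Pauli matrix along $\mathbf B$. The bulk levels are

$$
k^2\equiv\frac{3E(E-E_g)}{2P^2}=\left(2n+1-\frac s2\right)\beta+k_B^2 ,\tag{4}
$$

where $s=\sigma_B=+1$ for the *a* set and $s=-1$ for the *b* set.

In the insulator $\psi\propto e^{\kappa x}$, with $\kappa^2=3(E+D_v)(E_g+D_c-E)/2P^2$. The barrier is high, so we neglect corrections of order $k^2/\kappa^2$. By Eq. (3), $\psi$ and $\gamma(\psi'+R\psi/2)$ are continuous. For flat bands ($\varphi=0$) this yields

$$
\psi'(0)=\Lambda\psi(0),\qquad\Lambda=\lambda-\alpha R,\qquad\lambda=\rho\kappa,\qquad\alpha=\frac{1-\rho}{2},\tag{5}
$$

where $\rho=E/(E+D_v)$.

At low transparency each state contributes $(\hat v\Psi)^2_{x=0}$ to the current [1]. In the barrier $\psi_v\propto T_x^\dagger\psi$ up to terms of relative order $k/\kappa$, which we drop. The contribution of a state is then proportional to $|\psi(0)|^2$, and

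$$
\sigma_d\propto\operatorname{Im}\operatorname{Sp}G .\tag{6}
$$

Here $G$ is the retarded Green function with both points on the boundary, and Sp is the trace over spin and over the boundary, per unit area. A smooth factor that does not depend on $\mathbf B$ is omitted.

We take flat bands for the rest of this section. Then $G=(M+\Lambda)^{-1}$, where $M$ is defined by $\psi'(0)=-M\psi(0)$ for the retarded solutions in $x>0$.

Consider first $\Theta<90^\circ$. A change of $K_y$ only shifts $z$, so $\operatorname{Sp}=(\beta_x/2\pi)\operatorname{Tr}$, with Tr taken over $z$ and spin. In the $(x,z)$ plane the problem is a harmonic channel directed along $\mathbf B$ and terminated by the boundary.

Let $\psi_j$ be the scattering state incident in the open channel $j=(n,s)$, with momentum $k_j$ and amplitude $(4\pi k_j)^{-1/2}$. Away from thresholds and bound states,

$$
\pi^{-1}\operatorname{Im}G=\sum_j|\psi_j(0)\rangle\langle\psi_j(0)| .
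$$

Introduce the stress tensor, with $i,l=x,z$,

$$
\Pi_{il}=2\operatorname{Re}\,\partial_i\psi^\dagger\partial_l\psi-\delta_{il}\left[|\nabla\psi|^2+\psi^\dagger\left(p_y^2-\tfrac12\beta\sigma_B-k^2\right)\psi\right].\tag{7}
$$

Since $p_y$ is constant along $\mathbf B$, the vector $\Pi_{ix}\cos\Theta+\Pi_{iz}\sin\Theta$ has zero divergence. On the boundary, Eq. (5) gives

$$
\int\Pi_{xx}dz=\left\langle\Lambda^2+k^2-p_\parallel^2+\tfrac12\beta\sigma_B\right\rangle,\qquad
\int\Pi_{xz}dz=\langle[\Lambda,\partial_z]\rangle=-\alpha\beta_x\langle\sigma_z\rangle ,
$$

where the brackets denote matrix elements with $\psi_j(0)$. The flux through the boundary is therefore $\langle F\rangle\cos\Theta$, with

$$
F=\Lambda^2+k^2-p_\parallel^2+\tfrac12\beta\sigma_B-\alpha\beta_z\sigma_z .\tag{8}
$$

Far down the channel the same flux equals $(k_j+\sum_iP_{ij}k_i)/2\pi$, where $P_{ij}$ are the reflection probabilities. Unitarity gives $\sum_jP_{ij}=1$, so the sum of the fluxes over $j$ is $\sum_jk_j/\pi$. The factor $\cos\Theta$ cancels against that in $\beta_x$, and we find

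$$
\operatorname{Im}\operatorname{Sp}(FG)=\pi(N_a+N_b),\qquad N_s=\frac{\beta}{2\pi^2}\sum_nk_{ns}.\tag{9}
$$

Here $N_s$ is the number of bulk states of spin $s$ per unit volume below the energy $E$.

At $\Theta=90^\circ$ the same rule follows from the Hellmann–Feynman relation $\beta\,\partial k^2/\partial K_y=\psi^\dagger(0)F\psi(0)$, taken at fixed $\lambda$ and $\alpha$. Each branch runs from a bulk level to infinity, so the signed number of crossings of $k^2$ counts the bulk levels below it. This relation is the spinor form of the Dauge–Helffer formula [5].

For a hard wall, $\psi(0)=0$, the boundary flux is $\cos\Theta\int|\psi'|^2dz$, and $\sigma_B$ is conserved. The same argument then gives, for each spin separately,

$$
-\operatorname{Im}\operatorname{Sp}M_s=\pi N_s .\tag{10}
$$

This expresses the balance between the pressure on the wall and that in the bulk (cf. Ref. [4]). As $\lambda\to\infty$ we have $\operatorname{Im}G\to-\lambda^{-2}\operatorname{Im}M$. Thus for a hard wall $\sigma_d\propto N_a+N_b$ at any field, with no angular dependence at all. Both the spin asymmetry and the angular dependence require a finite $\lambda$.

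The two principal orientations can be solved explicitly. At $\mathbf B\perp\mathbf n$ the operator $M$ is diagonal in $K_y$, $k_B$ and $s$, and

$$
\operatorname{Sp}G=\int\frac{dK_ydk_B}{4\pi^2}\,\frac{g_++g_-}{g_+g_--\alpha^2k_B^2},\qquad
g_s=\lambda-s\alpha K_y-\frac{\sqrt2}{L}\frac{D'_{\nu_s}(\sqrt2K_yL)}{D_{\nu_s}(\sqrt2K_yL)} .\tag{11}
$$

Here $D_\nu$ is the parabolic cylinder function, and

$$
\nu_s=\tfrac12(k^2-k_B^2)L^2+\tfrac s4-\tfrac12 .
$$

The levels satisfy $g_+g_-=\alpha^2k_B^2$. The boundary thus mixes the two sets at $k_B\ne0$, an effect absent from the calculation of Ref. [1].

At $\mathbf B\parallel\mathbf n$ we have $R^2=p_\parallel^2+\beta\sigma_x$, so $R$ couples the level $(n-1,a)$ only to $(n,b)$. Each pair contributes

$$
\frac{\beta}{2\pi}\,\frac{2\lambda+m_a+m_b}{(\lambda+m_a)(\lambda+m_b)-2n\alpha^2\beta},\qquad m_{a,b}=\sqrt{(2n\mp\tfrac32)\beta-k^2-i0}\tag{12}
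$$

to $\operatorname{Sp}G$. The level $(0,b)$ is unpaired.

## III. The Landau levels near the boundary in a tilted field

We now fix $\Theta>0$ and restore the surface potential. Define

$$
\varepsilon=(kL)^{-2/3},\qquad\mu=(2k\beta_z)^{1/3}.
$$

We assume that $\varepsilon\ll1$ and $\mu d\ll1$, and that the potential binds no 2D states at the energy $E$. Its depth need not be small, and neither need $kd$.

The oscillating part of Eq. (6) comes from classical paths that leave a point of the boundary and return to it. The Lorentz force integrates to zero along any closed path. Hence the total change of $p_x$ equals the sum of the impulses received from the wall on the way, and this sum is nonnegative. But the path starts with $p_x\ge0$ and ends with $p_x\le0$.

It follows that $p_x=0$ at both ends and that all the impulses vanish. The path is therefore a free circular orbit with $k_B=0$, tangent to the boundary and traversed $r$ times. At the point of contact $\mathbf p=(0,-k,0)$ and $R=-k\sigma_z$, whatever the angle $\Theta$. Only the vicinity of this point has to be treated quantum mechanically.

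Inside the layer $0<x<d$ the field is negligible, and $\mathbf p_\parallel$ may be given its contact value. For $\sigma_z=\pm1$, Eq. (3) becomes

$$
(\gamma u_\pm')'=\left[\gamma k^2-\frac{3(E-E_c)}{2P^2}\pm\frac k2\gamma'\right]u_\pm .\tag{13}
$$

Take the solution that decays in the insulator and has $u_\pm(0)=1$. The bracket vanishes for $x>d$, so there

$$
u_\pm=C_\pm+A_\pm x .\tag{14}
$$

For flat bands $C_\pm=1$ and $A_\pm=\lambda\pm\alpha k$. A slope passes through zero when a 2D branch splits off from the continuum. Below, $A$ and $C$ denote the matrices with these eigenvalues, diagonal in $\sigma_z$.

To find $G$ we place a source $\mathcal J$ on the boundary. In the layer $\psi=u\,\psi(0)-v\mathcal J$, where $v$ is the solution of Eq. (13) with $v(0)=0$ and with $uv'-u'v=1$ for $x>d$. Let $\psi_0$ and $\psi_0'$ be the value and slope of the exterior solution, extrapolated to $x=0$. Then

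$$
A\psi_0-C\psi_0'=\mathcal J,\qquad G\mathcal J\equiv\psi(0)=C^{-1}\psi_0+\text{const}\cdot\mathcal J .\tag{15}
$$

The last term does not oscillate.

Outside the layer we choose the origin of $z$ so that $p_y=-k+\beta_zx-\beta_xz$, and we linearize $p_y^2$. This gives

$$
\psi''=\mu^2(\hat t-\mu x)\psi,\qquad\mu^2\hat t=p_z^2+2k\beta_xz .\tag{16}
$$

The relevant scales are $x\sim\mu^{-1}$, $p_z\sim\varepsilon k$ and $p_y+k\sim\varepsilon^2k$. The omitted term $(p_y+k)^2$ is of relative order $\varepsilon^2$. The local Zeeman term and the deviation of $R$ from its contact value are of relative order $\varepsilon$. The Zeeman phase accumulated around the orbit is not small and is retained below.

The eigenfunctions of $\hat t$ are translates of one Airy function, $\chi_t(z)=\chi_0(z-\mu^2t/2k\beta_x)$. With $w_{1,2}=\mathrm{Bi}\pm i\,\mathrm{Ai}$, the general solution of Eq. (16) is

$$
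\psi=\int dt\,\chi_t(z)\left[w_1(t-\mu x)c_1(t)-w_2(t-\mu x)c_2(t)\right].\tag{17}
$$

The spinors $c_1$ and $c_2$ are the amplitudes of the outgoing and incoming waves.

A translation by a distance $\ell$ along $\mathbf B$ turns $\chi_t(z)w_i(t-\mu x)$ into the same function with $t$ replaced by $t+\mu\ell\cos\Theta$. The generator of this translation therefore acts on both amplitudes as

$$
k_B=-i\mu\cos\Theta\,\frac{\partial}{\partial t}.\tag{18}
$$

This is how the tilt enters the orbital problem: $t$ and $k_B$, which commute at $\mathbf B\perp\mathbf n$, become conjugate variables.

Between two passages the electron moves in the bulk, where $k_B$ and $s$ are conserved. Its transverse wave function is $D_{\nu_s}(\sqrt2p_yL)$, which decays beyond the far side of the orbit. Near the turning point $p_y\simeq-k$ this function is proportional to [10]

$$
\cos\pi\nu_s\,\mathrm{Ai}-\sin\pi\nu_s\,\mathrm{Bi}\ \propto\ w_1-e^{2\pi i\nu_s}w_2 .
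$$

We compare its outgoing and incoming parts with those of Eq. (17) at $\mu x\gg1$. In both representations $w_1-w_2=2i\,\mathrm{Ai}$ is the wave that passes the turning point freely, and this fixes the relative normalization of the two parts. Hence

$$
c_2=Uc_1,\qquad U=e^{2\pi i\nu}=-\exp\left[i\pi\left(k^2L^2-k_B^2L^2+\tfrac12\sigma_B\right)\right].\tag{19}
$$

Put $f_i(t)=Aw_i(t)+\mu Cw_i'(t)$. Equations (15), (17) and (19) give, apart from the smooth term,

$$
G=C^{-1}(w_1-w_2U)(f_1-f_2U)^{-1}.
$$

The Wronskian $w_1w_2'-w_2w_1'=2i/\pi$ implies $w_1f_2-w_2f_1=2i\mu C/\pi$. Subtracting the nonoscillating part $C^{-1}w_1/f_1$, we obtain

$$
\tilde G=\frac{2i\mu}{\pi}\,f_1^{-1}\,U\,(1-SU)^{-1}f_1^{-1},\qquad S=\frac{f_2}{f_1}.\tag{20}
$$

The operator $S$ describes reflection and is diagonal in $t$ and $\sigma_z$. The operator $U$ describes one revolution and is diagonal in $k_B$ and $\sigma_B$. The term of order $U^r$ is the $r$th harmonic. A broadening $k^2\to k^2+i\Gamma$ makes the series converge and multiplies this term by $e^{-\pi r\Gamma L^2}$ for both spins.

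The fundamental harmonic can be evaluated at any ratio $A/\mu C$. By Eq. (18),

$$
\operatorname{Sp}[X(t)Y(k_B)]=\frac{\beta}{4\pi^2\mu}\int dt\,dk_B\operatorname{tr}XY ,\tag{21}
$$

where tr is the spin trace. This also holds at $\Theta=90^\circ$, where $|dK_y|=\beta\,dt/\mu$. We use

$$
\int U_s\,dk_B=-\frac{is}{L}e^{i(\pi k^2L^2-\pi/4)},\qquad\langle s|\sigma_z|s\rangle=s\sin\Theta ,
$$

and arrive at

$$
\operatorname{Im}\operatorname{Sp}\tilde G_1=\frac{\sin\Theta}{4\pi^2L^3}\operatorname{Re}\left[(\Phi_--\Phi_+)\,e^{i(\pi k^2L^2-\pi/4)}\right],\qquad
\Phi_\pm=\frac{2i}{\pi}\int\frac{dt}{(A_\pm w_1+\mu C_\pm w_1')^2}.\tag{22}
$$

The integral runs along the real axis, with its left end turned slightly upward. It remains finite at $A_\pm=0$, where it is of order $(\mu C_\pm)^{-2}$. Equation (22) thus holds up to the threshold for binding 2D states.

Away from this threshold, $\mu|C_\pm|\ll A_\pm$, all the harmonics can be found. The integrals over $t$ are governed by $|t|\lesssim1$. At positive $t$ the factor $f_1^{-1}$ decays rapidly. At negative $t$ the integrand has no stationary phase, since there are no closed reflected paths. We may therefore put $f_i=Aw_i$.

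Then $S=w_2/w_1$ no longer depends on spin, and $\tilde G=A^{-1}\mathcal KA^{-1}$. The operator $\mathcal K$ is diagonal in $\sigma_B$ and contains no parameter of the surface. The particular case $C=1$, $A=\lambda\to\infty$ shows that $\mathcal K$ is the oscillating part of $-M$. Its trace is known for each spin from the exact rule (10). Consequently,

$$
\tilde\sigma_d\propto W_a\tilde N_a+W_b\tilde N_b ,\tag{23}
$$

$$
W_{a,b}=\langle s|A^{-2}|s\rangle=\tfrac12\left(A_+^{-2}+A_-^{-2}\right)(1\mp\eta\sin\Theta),\tag{24}
$$

with $\eta$ defined in Eq. (1). Poisson summation of $N_s$ gives

$$
\tilde N_s=\frac1{4\pi^3L^3}\sum_{r\ge1}\frac{(-1)^r}{r^{3/2}}\sin\left[\pi r\left(k^2L^2+\frac s2\right)-\frac\pi4\right].\tag{25}
$$

Equation (24) yields Eq. (1). For each harmonic the omitted terms are of relative order $\varepsilon$, $\mu d$ and $\mu C/A$.

There are two independent checks. First, $(w_2/w_1)'=2i/\pi w_1^2$, and $w_2/w_1$ changes from 0 to 1 along the contour in Eq. (22). Hence $\Phi_\pm\to A_\pm^{-2}$, which reproduces the $r=1$ term of Eqs. (23)–(25) without use of the sum rule.

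Second, at $\Theta=0$ the boundary layer (16) does not exist, but Eq. (12) applies. Near either threshold, with $2n\beta\simeq k^2$ and $\lambda\pm\alpha k\gg L^{-1}$, the coefficient of $-m_a$ or $-m_b$ in the fraction is

$$
\frac{\lambda^2+\alpha^2k^2}{(\lambda^2-\alpha^2k^2)^2}.
$$

This coincides with Eq. (24) for flat bands at $\Theta=0$.

## IV. Discussion

Equation (24) has a simple meaning. The boundary selects the spin axis $z$, which is perpendicular to both the normal and the velocity at the point of contact. The bulk selects the axis $\mathbf B$. The cosine of the angle between these axes is $\sin\Theta$.

At $\mathbf B\parallel\mathbf n$ the two amplitudes are therefore equal for any surface potential, as was found in Ref. [1]. At $\mathbf B\perp\mathbf n$ their ratio is $(A_+/A_-)^2$. It grows without bound in the weak-field limit as a 2D branch is about to appear. The sum $W_a+W_b$ does not depend on the angle. The first two harmonics are

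$$
\tilde\sigma_d\propto\eta\sin\Theta\,\cos\left(\pi k^2L^2-\frac\pi4\right)-2^{-3/2}\sin\left(2\pi k^2L^2-\frac\pi4\right)+\dots\tag{26}
$$

Their ratio, corrected for damping, measures $\eta$, and its proportionality to $\sin\Theta$ tests the theory.

For flat bands $\eta=2\alpha\lambda k/(\lambda^2+\alpha^2k^2)$. For a rectangular layer of height $\varphi$, Eq. (13) gives

$$
u_\pm(x)=\cosh qx+\left[\rho_1\kappa\pm\tfrac12(1-\rho_1)k\right]\frac{\sinh qx}{q}\qquad(0<x<d),
$$

$$
A_\pm=\rho_2u_\pm'(d-0)\pm\tfrac12(1-\rho_2)k\,u_\pm(d),\qquad C_\pm=u_\pm(d)-A_\pm d .\tag{27}
$$

Here

$$
\rho_1=\frac{E-\varphi}{E+D_v},\qquad\rho_2=\frac{E}{E-\varphi},\qquad q^2=k^2-\frac{3(E-\varphi)(E-E_g-\varphi)}{2P^2}.
$$

We take the parameters of Ref. [1]: $E_g=80$ meV, $P=8.2\times10^{-8}$ eV cm, $D_c=2$ eV, $D_v=1$ eV and $d=25$ Å. At $E=200$ meV these formulas give the following values.

| $\varphi$ (meV) | $A_+$ ($10^6$ cm$^{-1}$) | $A_-$ ($10^6$ cm$^{-1}$) | $\eta$ | $W_b/W_a$ at $90^\circ$ |
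|---|---|---|---|---|
| $-70$ | 3.20 | 0.91 | 0.85 | 12 |
| 0 | 4.70 | 2.77 | 0.48 | 2.9 |
| $+70$ | 6.29 | 4.91 | 0.24 | 1.6 |

The well leaves practically only the *b* maxima, as in structure II of Ref. [1]. The barrier brings the two amplitudes close together, as in structure I.

These are weak-field values. At $B=4$ T one has $\varepsilon\approx0.5$ and $\mu d\approx0.35$, so the comparison there is only semiquantitative. For the well at this field $\mu C_->A_-$, and Eq. (22) should be used in place of Eq. (24).

The poles of Eq. (20) suggest an origin of the fine structure. At $\Theta=90^\circ$ the condition $SU=1$ reads

$$
k^2L^2=2n+1-\frac s2+k_B^2L^2+2\delta(t),\qquad\delta=\frac1\pi\arg(Qw_1+w_1'),\tag{28}
$$

where $Q=A_s/\mu C_s$ is assumed nonnegative. From $w_i''=tw_i$ and the Wronskian we get

$$
\delta'(t)=\frac{t-Q^2}{\pi^2|Qw_1+w_1'|^2}.\tag{29}
$$

Since $\delta(+\infty)=0$, each branch has a single minimum $\delta_0<0$, located at $t=Q^2$. Such minima are known in the spinless problem [5]. Here their depth depends sharply on spin, because

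$$
\delta_0=-\frac16\quad(Q=0),\qquad\delta_0\simeq-\frac{e^{-4Q^3/3}}{16\pi Q^3}\quad(Q\gg1).
$$

For the well above at 4 T, $Q\approx0.4$ for the *b* set and $Q\approx1.6$ for the *a* set. The depths are about $0.05$ and $10^{-5}$ of the cyclotron spacing, respectively.

When the field is tilted slightly, Eq. (18) turns Eq. (28) into a Schrödinger equation in the variable $t$. The other spin branch is off resonance, since $U_a=-U_b$, and so spin mixing enters only at order $\cos^2\Theta$. Expanding $\delta$ about its minimum with the help of Eq. (29), we find the low-lying levels

$$
k^2L^2=2n+1-\frac s2+2\delta_0+(2j+1)\frac{\mu L\cos\Theta}{\pi|Qw_1(Q^2)+w_1'(Q^2)|},\qquad j=0,1,\dots\tag{30}
$$

They are the spin-dependent counterpart of the states of Ref. [6]. Where they overlap lower Landau bands they are resonances.

These levels have three of the properties of the observed fine structure. They are appreciable only for the *b* sublevels, they repeat under every such sublevel, and they merge at $\Theta=90^\circ$. In our example, however, the lowest level lies below the bulk threshold only for $\Theta\gtrsim80^\circ$. The fine structure in Ref. [1] was seen between $50^\circ$ and $85^\circ$, in a sample with a different gap and an unspecified potential. Equation (30) is therefore a possible explanation, which could be tested through the $\cos\Theta$ dependence of the spacing.

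Two other observations of Ref. [1] are not reproduced by the leading-order result (26). One is the drop of the amplitudes near $50^\circ$. The other is the decrease of the second harmonic with tilt in absolute size; Eq. (26) gives a decrease only relative to the first harmonic.

## V. Conclusion

The tunneling conductivity of a structure based on a Kane semiconductor has been calculated for an arbitrary direction of the magnetic field. The exact sum rule shows that a hard wall gives neither an angular dependence nor a spin asymmetry. For a real interface and high Landau levels, both are controlled by the orbit that grazes the boundary, and the asymmetry $(W_b-W_a)/(W_b+W_a)$ equals $\eta\sin\Theta$.

A thin surface potential of any shape enters $\eta$ only through the ratio of the two slopes $A_\pm$. This ratio can therefore be read directly from the oscillations. Close to the threshold for binding 2D states the fundamental harmonic is given by Eq. (22), and a tilted field produces a ladder of surface levels below the *b* sublevels.
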